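\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\df}{\operatorname{def}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Deficiency is not additive for torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-14mm}
\begin{abstract}
We show that the deficiency of a free product of two torsion-free groups can exceed the sum of their deficiencies. The excess can be arbitrarily large, even for one-ended hyperbolic factors. Additivity fails in the same way for the minimal Euler characteristic of a closed 4-manifold with given fundamental group.
\end{abstract}

\bigskip

{\small\noindent {\bf MSC classes} Primary: 20F05, 57M05. Secondary: 20E06, 20F55, 20F67, 57K20, 57K40}

\section{Introduction}

The simplest way to present a free product is to write presentations of its factors side by side. By Grushko's theorem, nothing is lost in doing so as far as the number of generators is concerned. It is natural to ask if the same is true once relators are counted.

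The {\it deficiency} of a finite presentation is its number of generators minus its number of relators. The deficiency $\df(G)$ of a finitely presented group is the largest deficiency of any of its finite presentations. Equivalently, $1-\df(G)$ is the least Euler characteristic of a finite connected 2-complex with fundamental group $G$. Writing presentations side by side gives
\begin{equation}\label{obvious}
\df(G*H)\geq \df(G)+\df(H).
\end{equation}

In 1985 Hog, Lustig and Metzler showed that this inequality can be strict \cite{HLM}. The groups $C_2\times C_2$ and $C_3\times C_3$ have deficiency $-1$, and so does their free product. The reason is that one relation, equating an element of order $2$ with an element of order $3$, kills them both. See \cite{Nich} for a recent application of these examples to the homotopy theory of 2-complexes. Gruenberg and Linnell studied the corresponding saving in generators of the relation module \cite{GL}. A saving in the relation module need not be matched by one in the relators, as Bartholdi, Bridson, Mikhailov and Nicholson have now shown \cite{BBMN}.

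In all the examples of strict inequality that we know of, the factors have torsion. This leaves the question: Is deficiency additive under free products of torsion-free groups? We show that it is not, even among hyperbolic groups.

\bigskip
\noindent{\bf Theorem A.} {\it Fix $d\geq1$. For each prime $p$ there is a one-ended torsion-free hyperbolic group $G_p$, such that for any distinct primes $p_1,\dots,p_n$:
$$
\df(G_{p_1}*\cdots*G_{p_n})\ \geq\ \sum_{i=1}^n\df(G_{p_i})+d(n-1).
$$}

Each $G_p$ is the fundamental group of a finite non-positively curved cube complex of dimension $3$. This dimension cannot be lowered, since equality holds in (\ref{obvious}) for fundamental groups of finite aspherical 2-complexes (see lemma \ref{bound}). If hyperbolicity is not required, there are examples that can be checked in a few lines. In \S\ref{pressec} we give two torsion-free groups of deficiency $-1$, each with six generators, whose free product also has deficiency $-1$.

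There is a parallel question in dimension $4$. The Hausmann--Weinberger invariant $q(G)$ is the least Euler characteristic of a closed connected oriented 4-manifold with fundamental group $G$; see \cite{HW,KL}. Connected sum gives $q(G*H)\leq q(G)+q(H)-2$, and again one may ask if equality holds for torsion-free groups.

\bigskip
\noindent{\bf Theorem B.} {\it The groups of Theorem A satisfy
$$
q(G_{p_1}*\cdots*G_{p_n})\ \leq\ \sum_{i=1}^n q(G_{p_i})-2(n-1)-2d(n-1).
$$
This holds whether $q$ is defined using smooth or topological manifolds.}

\bigskip
We use the coprime orders argument of \cite{HLM}. Our observation is that it does not need torsion in the group itself. It is enough that some relator, in a presentation of maximal deficiency, has finite order in the group defined by the {\it other} relators. Geometrically, this happens when an aspherical 3-complex has a vertex whose link has torsion in its fundamental group. The cube complexes of Davis \cite{Davis} allow us to prescribe the link. Bestvina and Mess used such links to obtain torsion-free groups whose cohomological dimension depends on the coefficient ring \cite{BM}. What has to be proved is that the resulting presentations have maximal deficiency, and we do this in \S\ref{cubesec}.

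\section{Presentations of free products}\label{pressec}

We write $[g,h]=ghg^{-1}h^{-1}$. For a finitely presented group $G$ and a prime $p$, let
$$
\beta_p(G)=\dim H_1(G;\F_p)-\dim H_2(G;\F_p).
$$
Note that $\beta_p(G*H)=\beta_p(G)+\beta_p(H)$. Our only upper bound on deficiency is the following standard one (cf.\ \cite{Eps}).

\begin{lemma}\label{bound}
We have $\df(G)\leq\beta_p(G)$ for every prime $p$.
\end{lemma}

\begin{proof}
Let $X$ be the 2-complex of a finite presentation of $G$. The deficiency of the presentation is
$$
1-\chi(X)=\dim H_1(X;\F_p)-\dim H_2(X;\F_p).
$$
A $K(G,1)$ is obtained from $X$ by attaching cells of dimension at least $3$. So $H_1(X;\F_p)\cong H_1(G;\F_p)$, and $H_2(X;\F_p)$ maps onto $H_2(G;\F_p)$.
\end{proof}

Thus equality holds in (\ref{obvious}) whenever $G$ and $H$ attain this bound at a common prime. The fundamental group of a finite aspherical 2-complex attains it at every prime. Our groups will each attain it at one prime only.

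We begin with the small examples. For a prime $p$, let
$$
K_p=\langle a,b,u,v,x,y\mid a^p=[u,v],\ [u,b],\ [v,b],\ [a,b],\ [a,x],\ [a,y],\ [x,y]\rangle.
$$

\begin{lemma}\label{small}
The group $K_p$ is torsion-free. We have $\df(K_p)=\beta_p(K_p)=-1$, and $\beta_\ell(K_p)=0$ for each prime $\ell\neq p$.
\end{lemma}

\begin{proof}
Let $S$ be the 2-complex of $\langle a,u,v\mid a^p=[u,v]\rangle$, and call its 2-cell $r$. This presents an amalgam of two free groups over an infinite cyclic group, so $S$ is aspherical and $a$ has infinite order in $\pi_1(S)$. Form the product of $S$ with a circle $b$. Glue it, along the circle $a$, to the 3-torus whose edges are $a,x,y$. The result is a complex $X$ with $\pi_1(X)=K_p$. Both pieces are aspherical and the circle is $\pi_1$-injective in each, so $X$ is aspherical. As $X$ has finite dimension, $K_p$ is torsion-free.

The complex $X$ has one vertex, six edges, seven 2-cells and two 3-cells. Its only non-zero cellular boundaries are
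$$
\partial r=pa,\qquad \partial(r\times b)=p(a\times b).
$$
So the first and second Betti numbers are $6,7$ over $\F_p$, and $5,5$ over $\F_\ell$. The given presentation has deficiency $-1$, which is maximal by lemma \ref{bound}.
\end{proof}

Now replace the two relators $[a,b]$ and $[x,y]$ by a single relation:
$$
\widehat K_p=\langle a,b,u,v,x,y\mid a^p=[u,v],\ [u,b],\ [v,b],\ [a,x],\ [a,y],\ [a,b]=[x,y]\rangle.
$$
Let $z_p=[a,b]\in\widehat K_p$, so that we recover $K_p$ by killing $z_p$. Equating two relators in order to force extra commutation is a familiar device in the study of efficient presentations (cf.\ \cite{Harl}).

\begin{lemma}\label{order}
We have $z_p^{\,p}=1$ in $\widehat K_p$.
\end{lemma}

\begin{proof}
As $z_p=[x,y]$, it commutes with $a$. Raising $bab^{-1}=z_p^{-1}a$ to the power $p$ therefore gives $ba^pb^{-1}=z_p^{-p}a^p$. But $a^p=[u,v]$ commutes with $b$.
\end{proof}

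\begin{thm}
For distinct primes $p,\ell$ we have
$$
\df(K_p*K_\ell)=\df(K_p)=\df(K_\ell)=-1.
$$
\end{thm}

\begin{proof}
By lemma \ref{order}, adding the relation $z_p=z_\ell$ to $\widehat K_p*\widehat K_\ell$ kills both $z_p$ and $z_\ell$. This gives a presentation of $K_p*K_\ell$ with $12$ generators and $13$ relators. It has maximal deficiency, because $\beta_p(K_p*K_\ell)=-1$ by lemma \ref{small}.
\end{proof}

For more than two factors we use the following form of the coprime orders argument.

\begin{lemma}\label{chain}
Let $p_1,\dots,p_n$ be distinct primes. Suppose that elements $z_i,t_i$ of a group satisfy $z_i^{\,p_i}=1$ and $[z_i,t_i]=1$, for $1\leq i\leq n$. Then these $2n$ elements have the same normal closure as the $n+1$ elements
$$
t_1z_1,\qquad t_i^{-1}t_{i+1}z_{i+1}\quad(1\leq i<n),\qquad t_n.
$$
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, work in the quotient by the $n+1$ elements. Let $m_i=p_{i+1}\cdots p_n$, with $m_n=1$. We have $t_n=1$, and for $i<n$ the element $t_i$ is the product of the commuting elements $t_{i+1}$ and $z_{i+1}$. By downward induction, $t_i^{m_i}=1$ for all $i$.

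As $m_i$ is coprime to $p_i$, the relation $t_iz_i=1$ implies $t_i=z_i=1$. If $i<n$, it then implies $t_{i+1}z_{i+1}=t_i=1$. Since $t_1z_1=1$, all the $t_i$ and $z_i$ are trivial.
\end{proof}

\section{Presentations from cube complexes}\label{cubesec}

Let $L$ be a finite simplicial complex with vertex set $V=\{1,\dots,m\}$. Given a simplex $\sigma\subset V$ of $L$ (possibly empty) and a point $x\in\{0,1\}^V$, let $Q(\sigma,x)$ be the face of the cube $[0,1]^V$ consisting of the points that agree with $x$ in all coordinates outside $\sigma$. Let $R_L$ be the union of all the $Q(\sigma,x)$. This is a connected cube complex, in which the link of each vertex is $L$.

Recall that $L$ is {\it flag} if every set of pairwise adjacent vertices spans a simplex. It is {\it flag-no-square} if in addition every cycle of four edges has a diagonal. We need the following known facts.

\begin{itemize}
\item[(F1)] If $L$ is flag, then $R_L$ is non-positively curved, hence aspherical. In particular $\pi_1(R_L)$ is torsion-free. It has finite index in the right-angled Coxeter group $W_L$ with nerve $L$ \cite[\S1.2]{Davis}.
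\item[(F2)] If $L$ is flag-no-square, then $W_L$ is hyperbolic (Gromov, Moussong; see \cite[\S12.6]{Davis}).
\item[(F3)] If $L$ is flag and connected, and the complement in $L$ of each closed simplex is non-empty and connected, then $W_L$ is one-ended \cite[\S8.7]{Davis}.
\item[(F4)] Every finite 2-dimensional simplicial complex has a flag-no-square subdivision (Dranishnikov \cite{Dran}; see also \cite{PS}).
\end{itemize}

For the rest of this section, fix a prime $p$ and a presentation
$$
\mathcal{P}=\langle g_1,\dots,g_e\mid r_1,\dots,r_k\rangle.
$$
We assume that the $r_j$ are non-empty words, and that {\it every generator has exponent sum divisible by $p$ in every relator}. Iterated barycentric subdivision makes the 2-complex of $\mathcal{P}$ into a simplicial complex, in which the original 1-skeleton is a full subcomplex. Using (F4), let $L$ be a flag-no-square subdivision of this. The original 1-skeleton is still full, as fullness is preserved by subdivision. Write $R=R_L$ and $G=\pi_1(R)$. We will show:

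\begin{thm}\label{main}
We have $\df(G)=\beta_p(G)$. Moreover there are a group $\widehat G$, with a finite presentation of deficiency $\df(G)+e$, and a homomorphism $\iota\colon\pi_1(L)\to\widehat G$, such that $G$ is the quotient of $\widehat G$ by the normal closure of the image of $\iota$.
\end{thm}

The idea is to divide the 3-cubes of $R$ into blocks, each of which behaves like a single 3-cell with boundary zero mod $p$.

Let $T_j$ be the set of triangles of $L$ that subdivide the 2-cell of $r_j$, and let $V_j\subset V$ be the set of their vertices. Call an edge of $L$ {\it interior} if it does not lie in the original 1-skeleton. An interior edge lies in exactly two triangles, and they belong to the same $T_j$. Any two triangles of $T_j$ are joined by a sequence of triangles of $T_j$ in which consecutive terms share an interior edge, because an open disk with finitely many points removed is connected.

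For $1\leq j\leq k$ and $y\in\{0,1\}^{V\setminus V_j}$, define the {\it block}
$$
B(j,y)=\{\,Q(\sigma,x)\ \mid\ \sigma\in T_j,\ \ x|_{V\setminus V_j}=y\,\}.
$$
Each 3-cube of $R$ belongs to exactly one block. Let $s$ be the number of blocks. Exactly $k$ of them, namely the $B(j,0)$, include a cube that contains the origin.

\begin{lemma}\label{cycles}
We have $\dim H_3(R;\F_p)\geq s$.
\end{lemma}

\begin{proof}
The cellular chain complex of $[0,1]^V$ is the tensor product of the chain complexes of $m$ intervals. In the $i$-th interval let $I_i$ denote the edge, and let $D_i=\partial I_i$ be the difference of its endpoints.

Fix a block $B(j,y)$. For a simplex $\sigma\subset V_j$ of $L$, let $c(\sigma)$ be the tensor product whose $i$-th factor is $I_i$ for $i\in\sigma$, is $D_i$ for $i\in V_j\setminus\sigma$, and is the endpoint $y_i$ for $i\notin V_j$. This is a chain of $R$. It is the sum, with signs, of the distinct cubes $Q(\sigma,x)$ with $x|_{V\setminus V_j}=y$. For a triangle with vertices $i_0<i_1<i_2$, the Leibniz rule gives
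$$
\partial c(\{i_0,i_1,i_2\})=c(\{i_1,i_2\})-c(\{i_0,i_2\})+c(\{i_0,i_1\}).
$$
Orient simplices by the order on $V$, and extend $c$ linearly. Then $c$ takes non-zero simplicial 2-cycles mod $p$, with vertices in $V_j$, to non-zero cellular 3-cycles mod $p$.

The sum of the coherently oriented triangles of $T_j$ is a cycle mod $p$, by our assumption on exponent sums. Applying $c$, we obtain a non-zero 3-cycle mod $p$ supported on $B(j,y)$. The cycles obtained from the $s$ blocks have disjoint supports, and $R$ has no 4-cells.
\end{proof}

Call two 3-cubes {\it adjacent} if they are distinct and share a square $Q(\tau,x)$, where $\tau$ is an interior edge. The 3-cubes containing this square are the $Q(\sigma,x)$ with $\sigma\supset\tau$. So there are exactly two of them, and they lie in the same block.

\begin{lemma}\label{connected}
Each block is connected under adjacency.
\end{lemma}

\begin{proof}
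Consider $B(j,y)$, and let $x\in\{0,1\}^V$ extend $y$. The cubes $Q(\sigma,x)$ with $\sigma\in T_j$ are all connected to one another, since the triangles of $T_j$ are connected through interior edges. Suppose $x'$ differs from $x$ in a single coordinate $i\in V_j$. Choosing $\sigma\in T_j$ containing $i$, we have $Q(\sigma,x)=Q(\sigma,x')$. Any two extensions of $y$ are related by a sequence of such changes.
\end{proof}

Now cut off the corner of $R$ at the origin, leaving
$$
R'=\Big\{\xi\in R\ \Big|\ \sum_{i\in V}\xi_i\geq\tfrac12\Big\}.
$$
This is a polyhedral complex. The points of $R$ with $\sum\xi_i=\frac12$ form a copy of $L$, and $R$ is the union of $R'$ with the cone on this copy. As $L$ and $R$ are connected, so is $R'$. Let $\widehat G=\pi_1(R')$, and let $\iota$ be induced by the inclusion $L\subset R'$. By Van Kampen's theorem, $G$ is the quotient of $\widehat G$ by the normal closure of the image of $\iota$. Since $\chi(L)=1-e+k$, we also have
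\begin{equation}\label{euler}
\chi(R')=\chi(R)-1+\chi(L)=\chi(R)-e+k.
\end{equation}

\begin{lemma}\label{spine}
There is a finite connected 2-complex $Y$ with $\pi_1(Y)\cong\widehat G$ and $\chi(Y)=\chi(R)+s-e$.
\end{lemma}

\begin{proof}
The 3-cells of $R'$ are the 3-cubes of $R$, some of them truncated, so we may still speak of blocks and adjacency. We first remove one 3-cell from each block, and call it the root of that block.

From each of the $s-k$ blocks that miss the origin, delete the interior of any one cube. This does not change the fundamental group, and it raises the Euler characteristic by $s-k$. In each of the other $k$ blocks choose a truncated cube. Its triangular face lies in no other 3-cell, so we may collapse the cube through that face.

By lemma \ref{connected}, the adjacency graph of each block has a spanning tree. Work outwards from the root along this tree. When we reach a 3-cell, it shares a (possibly truncated) square with its predecessor, which has already been removed. No third 3-cell contains that square, so we may collapse the 3-cell through it.

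This removes all the 3-cells, leaving a 2-complex $Y$. Collapses preserve homotopy type, so $\pi_1(Y)\cong\widehat G$ and $\chi(Y)=\chi(R')+s-k$. Now apply (\ref{euler}).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\delta=1-\chi(R)-s$. Contracting a maximal tree in $Y$ gives a presentation of $\widehat G$ with deficiency $1-\chi(Y)=\delta+e$. Adding $e$ relators that represent $\iota(g_1),\dots,\iota(g_e)$, we get a presentation of $G$ with deficiency $\delta$.

On the other hand $R$ is an aspherical 3-complex. So lemmas \ref{bound} and \ref{cycles} give
$$
\delta\ \leq\ \df(G)\ \leq\ \beta_p(G)\ =\ 1-\chi(R)-\dim H_3(R;\F_p)\ \leq\ \delta.
$$
Thus equality holds throughout.
\end{proof}

\section{Non-additivity for hyperbolic groups}

Fix $d\geq1$. For a prime $p$, let $\mathcal{P}_p$ be the standard presentation of $C_p^{\,d}\times\Z^d$. It has generators $z_1,\dots,z_d,t_1,\dots,t_d$. Its relators are the $z_j^{\,p}$, together with one commutator for each pair of distinct generators. All exponent sums are divisible by $p$, so \S\ref{cubesec} applies with $e=2d$. Write $L_p$, $G_p$ and $\widehat G_p$ for the resulting simplicial complex and groups.

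\begin{lemma}\label{props}
The group $G_p$ is torsion-free, hyperbolic and one-ended.
\end{lemma}

\begin{proof}
Hyperbolicity and the number of ends pass to subgroups of finite index. So by (F1), (F2) and (F3), it suffices to show that $L_p\setminus\sigma$ is connected for each closed simplex $\sigma$.

The original 1-skeleton is full in $L_p$, so it meets $\sigma$ in a single face or not at all. Thus if $\sigma$ meets the open 2-cell of a relator, it lifts to a simplex in the corresponding closed disk, which meets the boundary circle in a vertex, an edge or the empty set. Such a simplex does not separate the open disk. Hence each open 2-cell remains connected when $\sigma$ is removed.

The open 1-cell of each generator has a point outside $\sigma$. This point joins what remains of all the 2-cells whose relators involve that generator. Any two generators occur together in a relator, so the remains of all the open 2-cells lie in one component of $L_p\setminus\sigma$. They are dense in $L_p\setminus\sigma$, which is therefore connected.
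\end{proof}

\begin{thm}\label{saving}
For distinct primes $p_1,\dots,p_n$, the group $G_{p_1}*\cdots*G_{p_n}$ has a presentation of deficiency $\sum_i\df(G_{p_i})+d(n-1)$.
\end{thm}

\begin{proof}
By theorem \ref{main}, the group $\Gamma=\widehat G_{p_1}*\cdots*\widehat G_{p_n}$ has a presentation of deficiency $\sum_i\df(G_{p_i})+2dn$. Let $z_{ij},t_{ij}\in\widehat G_{p_i}$ be the images of $z_j,t_j$ under $\iota$. Then $G_{p_1}*\cdots*G_{p_n}$ is the quotient of $\Gamma$ by the normal closure of these $2dn$ elements.

As $\iota$ is a homomorphism, we have $z_{ij}^{\,p_i}=1$ and $[z_{ij},t_{ij}]=1$ in $\Gamma$. Applying lemma \ref{chain} once for each $j$, we find that the normal closure is normally generated by $d(n+1)$ elements. Adding these as relators gives a presentation of deficiency
$$
\sum_i\df(G_{p_i})+2dn-d(n+1)=\sum_i\df(G_{p_i})+d(n-1).
$$
\end{proof}

\noindent Together, lemma \ref{props} and theorem \ref{saving} prove Theorem A.

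\bigskip
To pass to 4-manifolds we use two standard estimates (cf.\ \cite{HW,KL}).

\begin{lemma}\label{four}
For a finitely presented group $G$ we have $q(G)\leq 2-2\df(G)$. If $H^4(G;\F_p)=0$, then $q(G)\geq2-2\beta_p(G)$.
\end{lemma}

\begin{proof}
Take a presentation of maximal deficiency, and build an oriented 5-dimensional handlebody with one 0-handle, a 1-handle for each generator and a 2-handle for each relator. Its boundary is a smooth closed 4-manifold, with fundamental group $G$ and Euler characteristic $2-2\df(G)$.

Conversely, let $M$ be a closed connected oriented topological 4-manifold with fundamental group $G$. The classifying map embeds $H^2(G;\F_p)$ in $H^2(M;\F_p)$. If $H^4(G;\F_p)=0$, then the cup product form vanishes on the image. This form is non-singular by Poincar\'e duality, so $\dim H^2(M;\F_p)\geq2\dim H^2(G;\F_p)$. Hence
$$
\chi(M)=2-2\dim H^1(G;\F_p)+\dim H^2(M;\F_p)\geq2-2\beta_p(G).
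$$
\end{proof}

Each $G_p$ has a 3-dimensional classifying space, and $\df(G_p)=\beta_p(G_p)$ by theorem \ref{main}. So lemma \ref{four} gives $q(G_p)=2-2\df(G_p)$, in both the smooth and topological categories. Using theorem \ref{saving} and lemma \ref{four} once more, we obtain
\begin{eqnarray*}
q(G_{p_1}*\cdots*G_{p_n})&\leq&2-2\sum_i\df(G_{p_i})-2d(n-1)\\
&=&\sum_iq(G_{p_i})-2(n-1)-2d(n-1).
\end{eqnarray*}
This proves Theorem B.

\end{document}
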